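\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PPj}{\mathbb P}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\HN}{\mathsf{HN}}
\newcommand{\APS}{\mathsf{APS}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TT}{\operatorname{TC}}
\newcommand{\LC}{\operatorname{LC}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\poly}{\operatorname{poly}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
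\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),leftmargin=2em}

\title{Brian\c con--Skoda Division and Integral Dependence\\ Certificates in the Counting Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hilbert's Nullstellensatz, approximate polynomial satisfiability (APS) and integral closure membership were all placed in the Counting Hierarchy ($\CH$) in 2026. These are bounds for decision problems. Agarwal, Hari, Pandey, and Shukla asked whether one can also select a certificate of integrality and compute its coefficient bits in $\CH$.

We show that one can, over the rationals and over finite fields. We then go from certificates of integrality to certificates of ideal membership. Let $I=(g_1,\ldots,g_m)$ be an arbitrary ideal in $n$ variables and let $\mu=\min(m,n)$. For every $h$ integral over $I^\mu$, we compute in $\CH$ the cofactors of an identity $h=\sum_i a_ig_i$. This gives Nullstellensatz certificates in $\CH$ whose exponent is within a factor $\mu$ of the best possible \emph{for the given instance}. Both statements are close to optimal: ideal membership is $\EXPSPACE$-hard for polynomials integral over $I^{\lfloor\mu-\mu^{\varepsilon}\rfloor}$, and it is $\EXPSPACE$-hard to approximate the best exponent within a factor $\mu^{1-\varepsilon}$. The main tool is a division formula, valid in every characteristic, that consists of a single trace on the extended Rees algebra.
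\end{abstract}

\section{Introduction}\label{sec:intro}

Andrews, Garg, and Schost proved that deciding whether a polynomial system has a solution over an algebraically closed field, the problem $\HN$, lies in the Counting Hierarchy~\cite{AGS26}. The same bound was then obtained for approximate polynomial satisfiability~\cite{AHPS26,BSTW26}. This problem, due to Guo, Saxena, and Sinhababu~\cite{GSS19}, asks whether the origin lies in the closure of the image of a polynomial map. Agarwal, Hari, Pandey, and Shukla also showed that $\APS$ is equivalent to non-integrality over a polynomial subalgebra, so that integral closure membership lies in $\CH$ too~\cite{AHPS26}.

Each of these problems comes with an algebraic certificate. An unsatisfiable system has an identity $\sum_ia_ig_i=1$. A system without approximate solutions has an annihilator with constant term $1$. An integral element has a monic equation. These certificates can have exponentially many coefficients, so the right computational task is to produce a requested bit of one of them. The following question is posed at the end of~\cite{AHPS26}.

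\begin{problem}[Certificates of integrality]\label{prob:monic}
Given circuits for $f,f_1,\ldots,f_m\in k[x_1,\ldots,x_n]$, with $f$ integral over $k[f_1,\ldots,f_m]$, can one fix a monic relation for $f$ whose coefficient bits are computable in $\CH$?
\end{problem}

The corresponding question for ideals is the basic problem of effective commutative algebra.

\begin{problem}[Division]\label{prob:division}
Given circuits for $h,g_1,\ldots,g_m\in k[x_1,\ldots,x_n]$, with $h\in I=(g_1,\ldots,g_m)$, find polynomials $a_i$ such that $h=\sum_ia_ig_i$.
\end{problem}

In full generality Problem~\ref{prob:division} is intractable. Mayr and Meyer showed that ideal membership is $\EXPSPACE$-hard and that the $a_i$ may need doubly exponential degree~\cite{MM82}. On the other hand, membership in the integral closure $\overline I$ is decidable in $\CH$. The two notions differ: $x_1x_2$ is integral over $(x_1^2,x_2^2)$ but does not belong to it. They are connected by the Brian\c con--Skoda theorem~\cite{BS74,LS81},
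\begin{equation}\label{eq:BS}
  \overline{I^{\mu}}\subseteq I,\qquad \mu=\min(m,n).
\end{equation}
We show that this inclusion marks, almost exactly, the point at which division drops from exponential space into the Counting Hierarchy.

\subsection{Our Contributions}

Throughout, $k$ is $\Q$ or a finite field given as part of the input, $n,m\geq1$, and $\mu=\min(m,n)$. Input polynomials are given by division-free arithmetic circuits. We call an output polynomial \emph{explicit} if its degree and coefficient lengths are at most exponential in the input length and any specified bit of any specified coefficient can be computed in $\CH$; see Definition~\ref{def:explicit}. Our first main result makes~\eqref{eq:BS} explicit.

\begin{theorem}\label{thm:division}
Let $I=(g_1,\ldots,g_m)\subseteq k[x_1,\ldots,x_n]$. If $h\in\overline{I^\mu}$, then there are explicit polynomials $a_1,\ldots,a_m$ with $h=\sum_ia_ig_i$.
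\end{theorem}

Nothing is assumed about $I$. It may have any dimension and any embedded components, and the $g_i$ need not form a regular sequence.

Write $e(h,I)$ for the least $e\geq1$ with $h^e\in I$, and put $e(h,I)=\infty$ if there is none. Effective Nullstellens\"atze bound this number in the worst case. Theorem~\ref{thm:division} gives certificates that compete with its actual value on each input.

\begin{corollary}\label{cor:nullstellensatz}
Theorem~\ref{thm:division} has the following consequences.
\begin{enumerate}
\item \textbf{Nullstellensatz certificates.} If $h$ vanishes on the zero set of $I$ in $\overline k^{\,n}$, one can compute in $\mathsf{FP}^{\CH}$ an integer $e\leq\mu\cdot e(h,I)$, together with explicit $a_i$ satisfying $h^e=\sum_ia_ig_i$.
\item \textbf{Refutations of nearly minimal degree.} Suppose the $g_i$ have no common zero, and let $D$ be the least possible value of $\max_i\deg(a_ig_i)$ in an identity $\sum_ia_ig_i=1$. There is an explicit such identity of degree at most $\min(m,n+1)\cdot D$.
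\end{enumerate}
\end{corollary}

Our second main result answers Problem~\ref{prob:monic}.

\begin{theorem}\label{thm:monic}
Let $F=(f_1,\ldots,f_m)$ have transcendence degree $\rho$, and let $d\geq1$ bound the degrees of the $f_i$. If $f$ is integral over $k[F]$, then there is an explicit $P\in k[Y_1,\ldots,Y_m,T]$, monic in $T$ of degree at most $d^\rho$, with $P(F,f)=0$.
\end{theorem}

\begin{corollary}\label{cor:annihilators}
Each of the following certificates can be chosen explicit whenever it exists.
\begin{enumerate}
\item \textbf{Global annihilators.} A polynomial $Q$ with $Q(F,u,1-uf)=0$ and $Q(Y,0,0)=1$, as in~\cite[Section~7]{AHPS26}.
\item \textbf{Refutations of APS.} An annihilator of $F$ with constant term $1$.
\item \textbf{Integral dependence over ideals.} An equation of integral dependence of $h$ over $(g_1,\ldots,g_m)$, with its $j$th coefficient written as a form of degree $j$ in the $g_i$.
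\end{enumerate}
\end{corollary}

Finally, the number $\mu$ in Theorem~\ref{thm:division} and Corollary~\ref{cor:nullstellensatz} cannot be lowered by much.

\begin{theorem}\label{thm:hard}
Let $k=\Q$ and fix $0<\varepsilon<1$. The following promise problems are $\EXPSPACE$-hard under polynomial-time many-one reductions.
\begin{enumerate}
\item Given that $h$ is integral over $I^{\lfloor\mu-\mu^\varepsilon\rfloor}$, decide whether $h\in I$.
\item Distinguish $e(h,I)=1$ from $e(h,I)>\mu^{1-\varepsilon}$.
\end{enumerate}
\end{theorem}

An explicit identity can be verified in $\CH$, and $\CH\subseteq\PSPACE\subsetneq\EXPSPACE$. So these limits hold unconditionally.

\begin{remark}[Scope]
The paper~\cite{AHPS26} also asks whether $\APS$ reduces to $\HN$ and whether it lies in the polynomial hierarchy. We do not resolve either question. Our upper bounds concern certificates and leave the complexity of deciding $\APS$ unchanged.
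\end{remark}

\subsection{Related work}

\paragraph{Polynomial systems in the Counting Hierarchy.}
The decision procedures of~\cite{AGS26,AHPS26,BSTW26} use constant-depth circuits for resultants, following the univariate algorithms of Andrews and Wigderson~\cite{AW24}. Andrews, Garg, Oliveira, and Schost treat further geometric problems through Chow forms~\cite{AGOS26}. The existential theory of the reals is also in $\CH$~\cite{Mei26,OAI26}.

Section~\ref{sec:fiber} is assembled from ideas in this literature. It uses the perturbation of Canny and Ierardi~\cite{Can90,Ier89}, and the marker variable for solutions at infinity from~\cite{AGS26,AHPS26}. Like Meiburg~\cite{Mei26}, it obtains traces from a residue expansion. Given that section, Theorem~\ref{thm:monic} is the easier of our two upper bounds. Its geometry is the generic projection used in the degree bounds of~\cite{Jel05,AHPS26}.

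\paragraph{Effective Nullstellens\"atze.}
Singly exponential degree bounds, such as those of Koll\'ar~\cite{Kol88} and Jelonek~\cite{Jel05}, reduce the search for a Nullstellensatz certificate to an exponentially large linear system. This gives coefficient access in polynomial space. General linear algebra of that size is not known to be possible in $\CH$. Trace formulas have long been used to construct such certificates; see~\cite{FGS95,KPS01}. Those constructions divide by one equation at a time, and so take up to $n$ successive rounds.

\paragraph{The Brian\c con--Skoda theorem.}
The inclusion~\eqref{eq:BS} was first proved by analysis~\cite{BS74}, and then algebraically by Lipman and Sathaye~\cite{LS81} and Lipman and Teissier~\cite{LT81}. The idea of deriving it from duality on a Rees algebra comes from this algebraic work. Ein and Lazarsfeld~\cite{EL99} and Hickel~\cite{Hic01} proved global versions with degree bounds, and Andersson and G\"otmark gave integral formulas for the cofactors over $\C$~\cite{AG11}. Our contribution is a finite formula for the cofactors that can be evaluated in a constant number of rounds, and the resulting complexity bound. The lower bounds of Theorem~\ref{thm:hard} are short padding arguments from~\cite{MM82}.

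\section{Proof Ideas}\label{sec:ideas}

The Counting Hierarchy can add and multiply exponentially many polynomials, but only a constant number of such operations may be nested. We therefore need closed formulas for the certificates, with no induction on the number of variables or equations.

\subsection{Monic relations}

Let $g_1,\ldots,g_\rho$ be generic linear combinations of the $f_i$. If $f$ is integral over $k[F]$, then its minimal polynomial over the $g_j$ is monic with polynomial coefficients. The characteristic polynomial of $f$ on a finite generic fiber is a power of this minimal polynomial, and we can compute it up to an unwanted factor. Since the polynomial we want is monic, the unwanted factor is the leading coefficient, and we divide by it.

All generic choices are made with new variables. At the end we have an identity that is polynomial in these variables, and we take the coefficient of one monomial. This avoids randomness and field extensions, and it ensures that all bit queries refer to the same certificate.

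\subsection{Division}

\paragraph{1. Passing to the extended Rees algebra.}
Let $X$ be the variety with coordinates $(x,\tau,y)$ parametrized by $y_i=g_i(x)/\tau$. If $h/\tau$ is written as a polynomial in these coordinates, then comparing coefficients of $\tau^{-1}$ writes $h$ as a combination of the $g_i$. We do not know generators for the ideal of $X$. We know only the equations $\tau y_i=g_i$, which define $X$ where $\tau\neq0$.

\paragraph{2. Interpolating on one fiber.}
Project $X$ finitely onto an affine space with coordinates $u$. The generic fiber avoids $\tau=0$, so the known equations describe it. Kronecker's interpolation formula then gives a polynomial that agrees with $h/\tau$ on this fiber. Its coefficients are sums over the fiber, which we can compute. A priori they are only rational functions of $u$.

\paragraph{3. Showing that there are no poles.}
Each coefficient is the trace of a polynomial multiple of the differential form
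\[
  \frac{h}{\tau^m}\cdot dx_1\wedge\cdots\wedge dx_n\wedge\frac{d\tau}{\tau}.
\]
The first factor is regular on the normalization of $X$ because $h\in\overline{I^m}$. The remaining form is regular there too, since the zero of $dx_1\wedge\cdots\wedge dx_n$ cancels the logarithmic pole. Traces of regular forms are regular, so the coefficients are polynomials. The normalization appears only in this argument and is never computed.

\paragraph{4. Replacing $m$ by $n$.}
If $m>n$, then $n$ generic combinations of the $g_i$ generate an ideal with the same integral closure as $I$, except at finitely many points outside the zero set of $I$. We remove these points by multiplying $h$ by a polynomial that is a nonzero constant modulo $I$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Integral dependence, projections and traces}

An element $h$ of a ring is \emph{integral over an ideal} $I$ if $h^r+c_1h^{r-1}+\cdots+c_r=0$ for some $r\geq1$ and $c_j\in I^j$. These elements form the ideal $\overline I$. We use the following standard facts about ideals of polynomial rings~\cite[Chapters~1 and~6]{HS06}. Integrality can be checked after extending the ground field, and locally at each maximal ideal. If $J\subseteq I$ and $J$ generates the same ideal sheaf as $I$ on the blow-up of $I$, then $\overline{J^r}=\overline{I^r}$ for all $r\geq1$.

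\begin{lemma}[Generic Noether normalization]\label{lem:noether}
Let $S=K_0[z_1,\ldots,z_N]$ be a domain of dimension $r$ over a field $K_0$. Let $\Lambda$ be an $r\times N$ matrix of new variables and put $K=K_0(\Lambda)$. Then the entries of $\Lambda z$ are algebraically independent over $K$, and $S\otimes_{K_0}K$ is finite over $K[\Lambda z]$.
\end{lemma}

\begin{proof}
The part at infinity of the projective closure of $\operatorname{Spec}S$ has dimension $r-1$ and is defined over $K_0$. It is therefore missed by the intersection of the $r$ generic hyperplanes $\Lambda z=0$, so the projection is finite. It is dominant because both sides have dimension $r$.
\end{proof}

\begin{lemma}[Traces of regular forms]\label{lem:trace}
Let $\pi:\widetilde X\to\A^r$ be a finite surjective separable morphism from a normal irreducible variety over an algebraically closed field. Let $u_1,\ldots,u_r$ be the coordinates on $\A^r$, and let $\varphi$ be a rational function on $\widetilde X$. If $\varphi\,du_1\wedge\cdots\wedge du_r$ has no pole along any prime divisor of $\widetilde X$, then $\Tr(\varphi)$ is a polynomial in $u$.
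\end{lemma}

\begin{proof}
Remove from $\A^r$ the image of the singular locus of $\widetilde X$, which has codimension at least two. Over the rest, $\pi$ is a finite separable morphism of smooth varieties. Its Dedekind different is then generated locally by its Jacobian determinant~\cite[Section~10]{Kun86}. The hypothesis says that $\varphi$ lies in the inverse different, so $\Tr(\varphi)$ is regular there. A rational function on $\A^r$ that is regular outside codimension two is a polynomial.
\end{proof}

\subsection{Complexity theoretic inputs}

We write $\CH=\bigcup_iC_i\mathsf P$, where $C_0\mathsf P=\mathsf P$ and $C_{i+1}\mathsf P=\mathsf{PP}^{C_i\mathsf P}$. A polynomial over $\Q$ is stored as an integer polynomial together with a positive common denominator, not necessarily reduced. A finite field is given as $\F_p[\theta]$ modulo an irreducible polynomial, with $p$ in binary, and its elements are stored in the power basis.

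\begin{definition}\label{def:explicit}
A family of polynomials $(P_\sigma)$, indexed by binary strings, is \emph{explicit} if $P_\sigma$ has $\poly(|\sigma|)$ variables, its degree and the lengths of all stored integers are at most $2^{\poly(|\sigma|)}$, and the following task is in $\mathsf{FP}^{\CH}$: given $\sigma$, an exponent vector and a position, both in binary, return the specified bit or sign of the stored data.
\end{definition}

The index $\sigma$ consists of the input and possibly some auxiliary indices of polynomial length. We suppress it. The constructions below are carried out on every input. When their hypotheses fail, they return some explicit polynomial of no significance.

\begin{lemma}\label{lem:closure}
Polynomials given by circuits are explicit. Explicitness is preserved by
\begin{enumerate}
\item sums and products over exponentially many indices;
\item taking coefficients, homogeneous components and truncations;
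\item substitution, partial derivatives, divided differences, and determinants of polynomial order.
\end{enumerate}
Moreover, with a $\CH$ oracle one can test explicit polynomials for zero, find their least and greatest exponents in a variable, and select the first of exponentially many candidates that passes a test in $\CH$.
\end{lemma}

\begin{proof}
Bits of integers given by circuits are computable in $\CH$~\cite{ABKM09}. Iterated addition, iterated multiplication and division of integers are in uniform $\mathsf{TC}^0$~\cite{HAB02}. Applied to exponentially long inputs whose bits are in $\CH$, they give outputs whose bits are in $\CH$~\cite{ABKM09,Bur09}. Kronecker substitution transfers these statements to integer polynomials; see~\cite{KP11}. Over $\Q$ we multiply the denominators. Over a finite field we compute with lifts to $\Z[\theta]$ and reduce, using that each power of $\theta$ can be reduced in polynomial time. This proves the first claim and (i). Part (ii) is a reindexing. The operations in (iii) are sums of products, taken over monomials or permutations. The last claims need a constant number of quantifiers over strings of polynomial length.
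\end{proof}

Every construction in this paper applies Lemma~\ref{lem:closure} a constant number of times. The output therefore lies at a fixed level of $\CH$.

\begin{lemma}[Exact division]\label{lem:quotient}
Let $a,b\in k[\Lambda,v]$ be explicit, where $\Lambda$ and $v$ are tuples of variables. Suppose that $a\neq0$ and that $a$ divides $b$ in $k(\Lambda)[v]$. Then there are explicit $c\in k[\Lambda]\setminus\{0\}$ and $q\in k[\Lambda,v]$ with $q=c\cdot b/a$.
\end{lemma}

\begin{proof}
Let $v=(v_1,\ldots,v_l)$, let $D$ exceed the degrees of $a$ and $b$, and substitute $v_j=t^{D^{j-1}}$. The quotient becomes a polynomial of degree less than $B=D^l$ in $t$, from which it can be recovered by reindexing. Write the image of $a$ as $t^e(a_0-a_1)$, where $0\neq a_0\in k[\Lambda]$ and $t$ divides $a_1$. Then
\[
  a_0^B\cdot\frac ba\equiv t^{-e}b\sum_{j=0}^{B-1}a_0^{B-1-j}a_1^j\pmod{t^B}.
\]
Take $c=a_0^B$ and obtain $q$ by truncating the right side.
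\end{proof}

For a nonzero polynomial $R$, we write $\LC_sR$ and $\TT_sR$ for the coefficients of the highest and lowest powers of $s$ that occur in $R$. Both operations are multiplicative.

\section{The characteristic polynomial of a finite fiber}\label{sec:fiber}

We will eliminate variables from systems that have parameters and are themselves only explicit. We include a proof in this generality. Let $z=(z_1,\ldots,z_N)$ be the unknowns and let $v$ be a tuple of parameters.

\begin{lemma}\label{lem:charpoly}
Let $q_1,\ldots,q_N,\psi\in k[v,z]$ be explicit, with $\deg_zq_i<\delta$ for an integer $\delta\geq1$ of polynomial bit length. Then the characteristic polynomial $\chi(T)$ of multiplication by $\psi$ on the free $k[v]$-module
\[
  k[v,z]/(z_1^\delta-q_1,\ldots,z_N^\delta-q_N)
\]
is explicit.
\end{lemma}

\begin{proof}
The module has rank $\Delta=\delta^N$, with the monomials of individual degrees below $\delta$ as a basis. This holds over any coefficient ring, so $\chi$ commutes with reduction. For a finite field we may therefore lift the data to $\Z[\theta]$ and treat $\theta$ as a parameter.

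In characteristic zero, let $J$ be the Jacobian determinant of the $N$ equations. The trace of a polynomial $\varphi$ is the global residue of $\varphi J$. By the classical expansion of this residue~\cite{CDS96}, it is the coefficient of $(z_1\cdots z_N)^{-1}$ in
\[
  \varphi\,J\prod_{i=1}^N\sum_{j\geq0}\frac{q_i^{\,j}}{z_i^{\delta(j+1)}}.
\]
The term with indices $j_1,\ldots,j_N$ has degree at most $\deg_z\varphi-N-\sum_ij_i$ in $z$. So we may truncate each sum at $j=\deg_z\varphi$, and the traces $\Tr(\psi^j)$ for $1\leq j\leq\Delta$ form an explicit family. Finally,
\[
  T^\Delta\chi(1/T)\equiv\sum_{l=0}^{\Delta}\frac1{l!}
  \Bigl(-\sum_{j=1}^{\Delta}\Tr(\psi^j)\frac{T^j}{j}\Bigr)^{l}\pmod{T^{\Delta+1}}.
\]
For lifted data the result has integer coefficients, so we divide out the common denominator before reducing.
\end{proof}

\begin{proposition}\label{prop:fiber}
Let $E_1,\ldots,E_N,\varphi\in k[v,z]$ be explicit. Suppose that the set $Z$ of common zeros of the $E_i$ over $\overline{k(v)}$ is finite, and let $m_\xi$ be the intersection multiplicity at $\xi\in Z$. Then there is an explicit $R\in k[v,T]$ of the form
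\begin{equation}\label{eq:fiber}
  R=a(v)\prod_{\xi\in Z}\bigl(T-\varphi(\xi)\bigr)^{m_\xi},\qquad 0\neq a\in k[v].
\end{equation}
\end{proposition}

\begin{proof}
Choose $\delta>\max_i\deg_zE_i$ and new parameters $s,w$. Apply Lemma~\ref{lem:charpoly} to the equations $z_i^\delta+sE_i$ and the polynomial $\psi=\varphi+\sum_{j=1}^Nw^jz_j$. We claim that $R=\TT_w\LC_s\chi$ has the required form.

Put $L=\overline{k(v)}$ and $s=1/\epsilon$. Over an algebraic closure of $L((\epsilon))$,
\begin{equation}\label{eq:factor}
  \chi=\prod_\zeta\Bigl(T-\varphi(\zeta)-\sum_jw^j\zeta_j\Bigr),
\end{equation}
where $\zeta$ runs with multiplicity over the zeros of the system $E_i+\epsilon z_i^\delta$. Scale each factor so that the least valuation of its coefficients is zero, and reduce it modulo the maximal ideal. By Gauss's lemma, the product of the results is $\LC_s\chi$, up to a factor in $L^\times$.

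If some coordinate of $\zeta$ has negative valuation, the term $T$ disappears in this reduction. The factor becomes a nonzero polynomial in $w$ alone. Otherwise $\zeta$ reduces to a point $\xi\in Z$, and the factor becomes $T-\varphi(\xi)-\sum_jw^j\xi_j$.

Exactly $m_\xi$ of the $\zeta$ reduce to $\xi$. Indeed, $\epsilon$ and the $N$ perturbed equations form a system of parameters of $L[[\epsilon,z-\xi]]$, hence a regular sequence. The quotient by the perturbed equations is therefore a free $L[[\epsilon]]$-module of rank $m_\xi$.

Taking $\TT_w$ now gives~\eqref{eq:fiber} with $a\in L^\times$. Since $a=\LC_TR$, it lies in $k[v]$.
\end{proof}

\section{Monic relations in the Counting Hierarchy}\label{sec:monic}

\begin{proof}[Proof of Theorem~\ref{thm:monic}]
Let $\Lambda$ be a $\rho\times m$ matrix of new variables, and put $K=k(\Lambda)$ and $g=\Lambda F$. By Lemma~\ref{lem:noether}, $K[g]$ is a polynomial ring and $f$ is integral over it. As $K[g]$ is integrally closed, the minimal polynomial of $f$ over $K(g)$ is $M(g,T)$ for a polynomial $M\in K[u_1,\ldots,u_\rho,T]$ that is monic in $T$.

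Choose a set $W$ of $n-\rho$ indices such that $g$ and the $x_j$ with $j\in W$ form a transcendence basis of $K(x)$ over $K$. With new parameters $u,u'$, consider the square system
\[
  g_i(x)=u_i\quad(1\leq i\leq\rho),\qquad x_j=u'_j\quad(j\in W).
\]
Its zero set over $\overline{K(u,u')}$ is finite and nonempty. Apply Proposition~\ref{prop:fiber} with $\varphi=f$. The polynomial $R/a$ is monic over $K(u,u')$. Its degree $r$ satisfies $1\leq r\leq d^\rho$ by B\'ezout's inequality. All its roots are roots of $M(u,T)$, which remains irreducible over $K(u,u')$. Hence $R/a$ is a power of $M$, and in particular lies in $K[u,T]$.

Lemma~\ref{lem:quotient} gives an explicit nonzero $c(\Lambda)$ such that $q=cR/a\in k[\Lambda,u,T]$ is explicit. Now
\[
  q(\Lambda,\Lambda Y,T)=c(\Lambda)T^r+\text{terms of lower degree in }T,
\]
and this polynomial vanishes identically in $\Lambda$ and $x$ when $(Y,T)=(F,f)$. Let $\Lambda^\alpha$ be the first monomial that occurs in $c$, and let $c_\alpha$ be its coefficient. The coefficient of $\Lambda^\alpha$ in $q(\Lambda,\Lambda Y,T)$, divided by $c_\alpha$, is an explicit monic relation of degree $r$ over $k$.

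We do not know $\rho$ and $W$ in advance. So we run the construction for all $2^n$ sets $W$, with $n-|W|$ in place of $\rho$. By Lemma~\ref{lem:closure}, we can test in $\CH$ whether a candidate lies in $k[Y,T]$, is monic in $T$, and vanishes at $(F,f)$. Among the candidates that pass, we select the first one of least degree in $T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:annihilators}]
(i) Such a $Q$ exists exactly when $f$ is integral over $k[F]$~\cite[Section~7]{AHPS26}. Write $P=\sum_{j=0}^rp_j(Y)T^j$ with $p_r=1$. The polynomial $Q=\sum_jp_j(Y)U^{r-j}(1-V)^j$ used there is explicit.

(ii) If $F$ has an annihilator with constant term $1$, then a new variable $t$ is integral over $k[tF]$~\cite[Section~7]{AHPS26}. Let $P$ be an explicit monic relation of degree $r$, and let $P_r$ be its homogeneous component of degree $r$ in $(Y,T)$. The coefficient of $t^r$ in $P(tF,t)=0$ gives $P_r(F,1)=0$, and $P_r(0,1)=1$.

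(iii) If $h\in\overline I$, then $th$ is integral over $k[x,tg_1,\ldots,tg_m]$. Take an explicit monic relation $P(x,tg,th)=0$ of degree $r$ and again extract the coefficient of $t^r$.
\end{proof}

\section{Division in the Counting Hierarchy}\label{sec:division}

\subsection{A trace formula on the extended Rees algebra}\label{sec:formula}

In this subsection $K_0$ is any field and $I=(g_1,\ldots,g_m)$ is a nonzero ideal of $K_0[x]$. Put
\[
  N=n+1+m,\qquad z=(x_1,\ldots,x_n,\tau,y_1,\ldots,y_m),\qquad E_i=\tau y_i-g_i(x).
\]
Let $\Lambda$ be an $(n+1)\times N$ matrix of new variables and put $K=K_0(\Lambda)$. Let $X\subseteq\A^N_K$ be the variety with coordinate ring
\[
  S=K[x,\tau,g_1/\tau,\ldots,g_m/\tau]\subseteq K[x,\tau,\tau^{-1}].
\]
It is geometrically integral of dimension $n+1$. On the open set $\tau\neq0$ it is defined by the $E_i$ and is smooth, with coordinates $(x,\tau)$. By Lemma~\ref{lem:noether}, the map $\pi(z)=\Lambda z$ from $X$ to $\A^{n+1}$ is finite and surjective.

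Let $u$ denote the coordinates on $\A^{n+1}$. Let $H=(E_1,\ldots,E_m,\Lambda z-u)$, a system of $N$ equations in $z$, and let $J(z)$ be its Jacobian determinant. Abbreviate $dx=dx_1\wedge\cdots\wedge dx_n$, and likewise for $du$, $dE$ and $dz$. On $\A^N$ we have $dE\wedge\pi^*du=J\,dz$ and $dE\wedge dx\wedge d\tau=\pm\tau^mdz$. Therefore
\begin{equation}\label{eq:volume}
  \pi^*du=\pm\frac{J}{\tau^m}\,dx\wedge d\tau\qquad\text{on }X.
\end{equation}
The function $J$ is nonzero on $X$, because it becomes $\pm\tau^m$ when $\Lambda$ is specialized to the projection onto $(x,\tau)$. Thus $\pi$ is separable.

Let $Z$ be the fiber of $\pi$ over the generic point $u$, with coordinates in $\overline{K(u)}$. Its points are generic points of $X$ over $K$, so $\tau J$ does not vanish on them. Consequently,
\begin{equation}\label{eq:Z}
  Z=\{\xi: H(\xi)=0,\ \tau(\xi)J(\xi)\neq0\}.
\end{equation}

Take a second tuple of variables $z'$. Using divided differences, write
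\[
  H_i(z')-H_i(z)=\sum_{j=1}^N\Theta_{ij}(z',z)(z'_j-z_j),\qquad \Theta=\det(\Theta_{ij}).
\]
The \emph{Bezoutian} $\Theta$ is a polynomial that does not involve $u$. For $h\in K_0[x]$, define
\begin{equation}\label{eq:Phi}
  \Phi(u,z')=\sum_{\xi\in Z}\frac{h(\xi)}{\tau(\xi)J(\xi)}\,\Theta(z',\xi)\ \in K(u)[z'].
\end{equation}

\begin{theorem}\label{thm:formula}
If $h\in\overline{I^m}$, then $\Phi$ is a polynomial in $u$ and $z'$, and
\begin{equation}\label{eq:division}
  \frac h\tau=\Phi(\Lambda z,z)\qquad\text{on }X.
\end{equation}
\end{theorem}

The proof needs one local computation. Let $\widetilde X$ be the normalization of $X$ over $\overline K$.

\begin{lemma}\label{lem:regular}
The form $\eta=dx\wedge d\tau/\tau$ has no pole along any prime divisor of $\widetilde X$.
\end{lemma}

\begin{proof}
Let $D$ be a prime divisor. The functions $x_j$, $\tau$ and $y_i$ are regular on $\widetilde X$, so the claim is clear if $\ord_D\tau=0$.

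Suppose $\ord_D\tau>0$. Then every $g_i=\tau y_i$ vanishes on $D$. Since $I\neq0$, the closure $C$ of the image of $D$ in $\A^n$ is a proper irreducible subvariety. It has a smooth point, as $\overline K$ is algebraically closed. Hence there is a polynomial $q$ that vanishes on $C$ and has a partial derivative, say $\partial_1q$, that does not vanish on $C$. Thus $\ord_Dq\geq1$ and $\ord_D\partial_1q=0$. We have
\[
  \eta=\frac{q}{\partial_1q}\cdot\frac{dq}q\wedge dx_2\wedge\cdots\wedge dx_n\wedge\frac{d\tau}\tau.
\]
Let $t$ be a uniformizer at $D$. Each of $dq/q$ and $d\tau/\tau$ is an integer multiple of $dt/t$ plus a form regular along $D$. Since $dt\wedge dt=0$, their wedge product has at most a simple pole. The factor $q$ cancels it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Each coefficient of $\Phi$, as a polynomial in $z'$, has the form $\Tr\bigl(bh/(\tau J)\bigr)$ with $b\in S$, where the trace is from $K(X)$ to $K(u)$. By~\eqref{eq:volume},
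\[
  \frac{bh}{\tau J}\,\pi^*du=\pm\,b\cdot\frac h{\tau^m}\cdot\eta.
\]
Take an equation $h^r+\sum_jc_jh^{r-j}=0$ with $c_j\in I^{mj}$ and divide it by $\tau^{mr}$. Since $c_j/\tau^{mj}\in S$, this shows that $h/\tau^m$ is integral over $S$, hence regular on $\widetilde X$. By Lemma~\ref{lem:regular}, the displayed form has no pole along any prime divisor. Lemma~\ref{lem:trace} now shows that the trace lies in $K(u)\cap\overline K[u]=K[u]$.

For the identity, let $\xi,\xi'\in Z$. If $\xi\neq\xi'$, the matrix $(\Theta_{ij}(\xi',\xi))$ has the nonzero vector $\xi'-\xi$ in its kernel, so $\Theta(\xi',\xi)=0$. Also $\Theta(\xi,\xi)=J(\xi)$. Substituting in~\eqref{eq:Phi} gives $\Phi(u,\xi')=h(\xi')/\tau(\xi')$. Since $u=\Lambda\xi'$ and $\xi'$ is a generic point of $X$, this proves~\eqref{eq:division}.
\end{proof}

\subsection{Computing the cofactors}

We allow a tuple $\Gamma$ of parameters in the input, which will be needed in the next subsection.

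\begin{proposition}\label{prop:m}
Let $h,g_1,\ldots,g_m\in k[\Gamma,x]$ be explicit, and suppose that $h$ is integral over $(g_1,\ldots,g_m)^m$ in $k(\Gamma)[x]$. Then there are explicit $c\in k[\Gamma,\Lambda]\setminus\{0\}$ and $b_i\in k[\Gamma,\Lambda,x]$ such that
\[
  c\,h=\sum_{i=1}^mb_ig_i.
\]
\end{proposition}

\begin{proof}
If all $g_i$ are zero, then $h=0$ and there is nothing to prove. Otherwise use Section~\ref{sec:formula} with $K_0=k(\Gamma)$. The polynomials $J$ and $\Theta$ are explicit by Lemma~\ref{lem:closure}.

Adjoin to $H$ a new unknown $y_0$ and the equation $y_0\tau J=1$. By~\eqref{eq:Z}, the zeros of this square system correspond to the points of $Z$, and they are all simple. Apply Proposition~\ref{prop:fiber} with parameters $(\Gamma,\Lambda,u,z')$ and with
\[
  \varphi=y_0\,h(x)\,\Theta(z',z).
\]
The sum of the values of $\varphi$ is $\Phi$, so the output has the form $R=aT^r-a\Phi\,T^{r-1}+\cdots$. Thus $a$ and $a\Phi$ are explicit. By Theorem~\ref{thm:formula}, $\Phi$ is a polynomial over $k(\Gamma,\Lambda)$. Lemma~\ref{lem:quotient} therefore gives an explicit nonzero $c\in k[\Gamma,\Lambda]$ such that $c\Phi$ is an explicit polynomial. Expand
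\[
  c\,\Phi(\Lambda z,z)=\sum_{j\geq0}\sum_{\alpha\in\Z_{\geq0}^m}\phi_{j,\alpha}(\Gamma,\Lambda,x)\,\tau^jy^\alpha.
\]
Substitute $y_i=g_i/\tau$ and compare coefficients of $\tau^{-1}$ in~\eqref{eq:division}. This gives
\[
  c\,h=\sum_{|\alpha|\geq1}\phi_{|\alpha|-1,\alpha}\;g_1^{\alpha_1}\cdots g_m^{\alpha_m}.
\]
To form $b_i$, collect the terms for which $i$ is the first index with $\alpha_i>0$, and lower that exponent by one. The $b_i$ are explicit by Lemma~\ref{lem:closure}.
\end{proof}

\subsection{From $m$ generators to $n$}

\begin{proof}[Proof of Theorem~\ref{thm:division}]
It suffices to find an explicit identity $ch=\sum_ib_ig_i$ in which $c\neq0$ involves only auxiliary variables. Indeed, $h$ and the $g_i$ do not involve these variables. So we may take the coefficient of the first monomial that occurs in $c$ and divide by a nonzero element of $k$. If $m\leq n$, Proposition~\ref{prop:m} gives such an identity. Assume from now on that $m>n$ and $I\neq0$.

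Let $\Gamma$ be an $(n+1)\times m$ matrix of new variables, and put
\[
  G_j=\sum_{i=1}^m\Gamma_{ji}g_i\quad(0\leq j\leq n),\qquad I'=(G_1,\ldots,G_n).
\]
We take zero sets over $\overline{k(\Gamma)}$. Outside $V(I)$ the linear system spanned by the $g_i$ has no base points. Hence $Z'=V(I')\setminus V(I)$ is finite, possibly empty. The polynomial $G_0$ vanishes on $V(I)$. It vanishes at no point of $Z'$, because its coefficients are algebraically independent of those of $G_1,\ldots,G_n$.

Apply Proposition~\ref{prop:fiber} to the system $G_1=\cdots=G_n=0$, $y_0G_0=1$, with $\varphi=G_0$. We obtain an explicit $R\in k[\Gamma,T]$ such that $R(0)\neq0$ and $R(G_0)$ vanishes on $Z'$. Let $d\geq1$ bound the degrees of the $g_i$, and put
\[
  s=R(G_0)^{nd^n}.
\]
We claim that $sh\in\overline{(I')^n}$. We check this locally at each point $\xi$.
\begin{enumerate}
\item If $\xi\notin V(I')$, then $I'$ is the unit ideal at $\xi$.
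\item If $\xi\in Z'$, the local ring at $\xi$ modulo $I'$ has length at most $d^n$, by B\'ezout's inequality. Hence $R(G_0)^{d^n}\in I'$ and $s\in(I')^n$ locally.
\item Let $\xi\in V(I)$. The blow-up of $I$ is an irreducible $n$-dimensional subvariety of $\A^n\times\PPj^{m-1}$. Its part over $V(I)$ has dimension at most $n-1$ and is defined over $k$. So the $n$ generic hyperplanes given by rows $1,\ldots,n$ of $\Gamma$ have no common point on that part. By properness, $I'$ and $I$ generate the same ideal sheaf on the blow-up over a neighborhood of $\xi$. Thus $h\in\overline{I^n}=\overline{(I')^n}$ locally.
\end{enumerate}
This proves the claim.

The ideal $I'$ has $n$ generators, so Proposition~\ref{prop:m} gives an explicit identity $c'sh=\sum_{j=1}^nb'_jG_j$ with $0\neq c'\in k[\Gamma,\Lambda]$. Write $R(T)^{nd^n}=s_0+Ts_1(T)$, where $0\neq s_0\in k[\Gamma]$. Then
\[
  c's_0\,h=\sum_{j=1}^nb'_jG_j-c'\,s_1(G_0)\,h\,G_0.
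\]
Expanding each $G_j$ in terms of the $g_i$ gives the required identity, with $c=c's_0$.
\end{proof}

The proof uses only that $h$ and the $g_i$ are explicit, so we may apply the theorem to explicit inputs.

\begin{proof}[Proof of Corollary~\ref{cor:nullstellensatz}]
(i) Let $e_0=e(h,I)$ and let $d\geq3$ bound the degrees of the $g_i$. Koll\'ar's theorem gives $e_0\leq d^n$~\cite{Kol88}. Run the construction of Theorem~\ref{thm:division} on $h^e$ for every $1\leq e\leq\mu d^n$, and select the least $e$ for which the output satisfies $h^e=\sum_ia_ig_i$. Since $h^{\mu e_0}\in I^\mu$, the value $e=\mu e_0$ succeeds.

(ii) Discard the zero polynomials among the $g_i$. If $D=0$, some $g_i$ is a nonzero constant and the claim is trivial. Otherwise let $\widehat I$ be generated by the homogenizations of the $g_i$ with respect to a new variable $x_0$. A refutation of degree at most $e$ exists exactly when $x_0^e\in\widehat I$. Thus $D=e(x_0,\widehat I)$. Apply (i) in $n+1$ variables, take the homogeneous component of degree $e$ of the resulting identity, and set $x_0=1$.
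\end{proof}

\section{Optimality of the exponent}\label{sec:hard}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from ideal membership over $\Q$, which is $\EXPSPACE$-hard~\cite{MM82}. Let $h_0$ and $I_0$ be an instance with $n_0$ variables and $m_0$ generators, and put $M=(m_0+1)^{\lceil1/\varepsilon\rceil}$.

(i) With new variables $t_1,\ldots,t_M$, set
\[
  I=I_0+(t_1^M,\ldots,t_M^M),\qquad h=h_0\,(t_1\cdots t_M)^{M-1}.
\]
If $h_0\in I_0$, then $h\in I$. Conversely, if $h\in I$, taking the coefficient of $(t_1\cdots t_M)^{M-1}$ shows that $h_0\in I_0$. Moreover,
\[
  h^M=h_0^M\prod_j(t_j^M)^{M-1}\in(I^{M-1})^M,
\]
so $h$ is integral over $I^{M-1}$. Here $M\leq\mu\leq M+m_0$ and $\mu^\varepsilon\geq m_0+1$. Hence $\mu-\mu^\varepsilon\leq M-1$, and the promise holds.

(ii) Take $M$ copies of the instance on disjoint sets of variables. Let $I$ be the sum of the copies of $I_0$, and let $h$ be the sum of the copies of $h_0$. Then $\mu\leq Mm_0\leq M^{1+\varepsilon}$, so $\mu^{1-\varepsilon}\leq M$. If $h_0\in I_0$, then $e(h,I)=1$.

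Suppose $h_0\notin I_0$, and let $B=\Q[x]/I_0$. The quotient by $I$ is $B^{\otimes M}$. If $h_0$ is not nilpotent in $B$, it is nonzero at some point of $V(I_0)$. Then $h$ is nonzero at the corresponding diagonal point of $V(I)$, and $e(h,I)=\infty$. Otherwise $h_0$ generates a subalgebra $\Q[t]/(t^r)$ of $B$ with $r\geq2$. Its $M$th tensor power embeds in $B^{\otimes M}$, and it maps onto $\Q[t_1,\ldots,t_M]/(t_1^2,\ldots,t_M^2)$. There the image of $h^M$ is $M!\,t_1\cdots t_M\neq0$. Thus $e(h,I)>M\geq\mu^{1-\varepsilon}$.
\end{proof}

\section{Conclusion and open questions}\label{sec:questions}

Certificates for exact unsatisfiability, approximate unsatisfiability and integral dependence can all be chosen with coefficient bits in the Counting Hierarchy. The same holds for division by an arbitrary ideal under the Brian\c con--Skoda condition. Lowering the exponent in that condition from $\mu$ to $\mu-\mu^\varepsilon$ already restores the full hardness of ideal membership.

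\paragraph{The exact threshold.}
Is membership in $I$ decidable in $\CH$, or even in $\PSPACE$, for polynomials integral over $I^{\mu-1}$? Theorems~\ref{thm:division} and~\ref{thm:hard} leave this narrow range open.

\paragraph{Relations of small degree.}
Corollary~\ref{cor:nullstellensatz} compares its output with the best certificate for the given input, whereas Theorem~\ref{thm:monic} gives only a worst-case degree bound. How well can the least degree of a monic relation be approximated in $\CH$?

\paragraph{Exact versus approximate satisfiability.}
It remains open whether $\APS$ reduces to $\HN$ or lies in the polynomial hierarchy. Our annihilators do not settle this, since both producing and verifying them use counting.

\begin{thebibliography}{AHPS26}\small

\bibitem[ABKM09]{ABKM09} E.~Allender, P.~B\"urgisser, J.~Kjeldgaard-Pedersen, and P.~B. Miltersen. On the complexity of numerical analysis. \emph{SIAM J. Comput.} 38, 2009.

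\bibitem[AG11]{AG11} M.~Andersson and E.~G\"otmark. Explicit representation of membership in polynomial ideals. \emph{Math. Ann.} 349, 2011. arXiv:0806.2592.

\bibitem[AGOS26]{AGOS26} R.~Andrews, A.~Garg, R.~Oliveira, and \'E.~Schost. Some algebraic and geometric computations in CH via Chow forms. arXiv:2611.05289, 2026.

\bibitem[AGS26]{AGS26} R.~Andrews, A.~Garg, and \'E.~Schost. Hilbert's Nullstellensatz is in the Counting Hierarchy. FOCS 2026. arXiv:2602.17904.

\bibitem[AHPS26]{AHPS26} S.~Agarwal, A.~Hari, A.~Pandey, and H.~Shukla. Approximate polynomial satisfiability and integral closure membership in the Counting Hierarchy. arXiv:2610.42138, 2026.

\bibitem[AW24]{AW24} R.~Andrews and A.~Wigderson. Constant-depth arithmetic circuits for linear algebra problems. FOCS 2024.

\bibitem[BS74]{BS74} J.~Brian\c con and H.~Skoda. Sur la cl\^oture int\'egrale d'un id\'eal de germes de fonctions holomorphes en un point de $\C^n$. \emph{C. R. Acad. Sci. Paris S\'er. A} 278, 1974.

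\bibitem[BSTW26]{BSTW26} N.~Balaji, M.~Shirmohammadi, S.~Tavenas, and J.~Worrell. Approximate polynomial satisfiability is in the Counting Hierarchy. arXiv:2610.00644, 2026.

\bibitem[B\"ur09]{Bur09} P.~B\"urgisser. On defining integers and proving arithmetic circuit lower bounds. \emph{Comput. Complexity} 18, 2009.

\bibitem[Can90]{Can90} J.~Canny. Generalised characteristic polynomials. \emph{J. Symbolic Comput.} 9, 1990.

\bibitem[CDS96]{CDS96} E.~Cattani, A.~Dickenstein, and B.~Sturmfels. Computing multidimensional residues. In \emph{Algorithms in Algebraic Geometry and Applications}, Progr. Math. 143, Birkh\"auser, 1996.

\bibitem[EL99]{EL99} L.~Ein and R.~Lazarsfeld. A geometric effective Nullstellensatz. \emph{Invent. Math.} 137, 1999.

\bibitem[FGS95]{FGS95} N.~Fitchas, M.~Giusti, and F.~Smietanski. Sur la complexit\'e du th\'eor\`eme des z\'eros. In \emph{Approximation and Optimization in the Caribbean II}, Peter Lang, 1995.

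\bibitem[GSS19]{GSS19} Z.~Guo, N.~Saxena, and A.~Sinhababu. Algebraic dependencies and PSPACE algorithms in approximative complexity over any field. \emph{Theory of Computing} 15, 2019.

\bibitem[HAB02]{HAB02} W.~Hesse, E.~Allender, and D.~A.~M. Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. \emph{J. Comput. System Sci.} 65, 2002.

\bibitem[Hic01]{Hic01} M.~Hickel. Solution d'une conjecture de C.~Berenstein--A.~Yger et invariants de contact \`a l'infini. \emph{Ann. Inst. Fourier} 51, 2001.

\bibitem[HS06]{HS06} C.~Huneke and I.~Swanson. \emph{Integral Closure of Ideals, Rings, and Modules}. Cambridge University Press, 2006.

\bibitem[Ier89]{Ier89} D.~Ierardi. Quantifier elimination in the theory of an algebraically-closed field. STOC 1989.

\bibitem[Jel05]{Jel05} Z.~Jelonek. On the effective Nullstellensatz. \emph{Invent. Math.} 162, 2005.

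\bibitem[Kol88]{Kol88} J.~Koll\'ar. Sharp effective Nullstellensatz. \emph{J. Amer. Math. Soc.} 1, 1988.

\bibitem[KP11]{KP11} P.~Koiran and S.~Perifel. Interpolation in Valiant's theory. \emph{Comput. Complexity} 20, 2011.

\bibitem[KPS01]{KPS01} T.~Krick, L.~M. Pardo, and M.~Sombra. Sharp estimates for the arithmetic Nullstellensatz. \emph{Duke Math. J.} 109, 2001.

\bibitem[Kun86]{Kun86} E.~Kunz. \emph{K\"ahler Differentials}. Vieweg, 1986.

\bibitem[LS81]{LS81} J.~Lipman and A.~Sathaye. Jacobian ideals and a theorem of Brian\c con--Skoda. \emph{Michigan Math. J.} 28, 1981.

\bibitem[LT81]{LT81} J.~Lipman and B.~Teissier. Pseudo-rational local rings and a theorem of Brian\c con--Skoda about integral closures of ideals. \emph{Michigan Math. J.} 28, 1981.

\bibitem[Mei26]{Mei26} A.~Meiburg. $\exists\mathbb R\subseteq\CH$. arXiv:2610.10514, 2026.

\bibitem[MM82]{MM82} E.~W. Mayr and A.~R. Meyer. The complexity of the word problems for commutative semigroups and polynomial ideals. \emph{Adv. Math.} 46, 1982.

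\bibitem[Ope26]{OAI26} OpenAI. Existential--universal real sentences in the counting hierarchy. Preprint, \texttt{github.com/openai/math}, 2026.

\end{thebibliography}
\end{document}
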